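\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{defin}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\Large CLIFFORD RELATIONS AND THE QUASIALGEBRA\\[4pt] STRUCTURE OF THE OCTONIONS}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract}
We give a short proof of the theorem of Albuquerque and Majid that the octonions are a cochain twist of the group algebra of $\Z_2^3$, and so a commutative associative algebra in a quasitensor category. Their cubic cochain is obtained by moving one left multiplication past three others and counting signs. The argument covers every octonion algebra over a field of characteristic not 2, and it also gives the associator and Hurwitz's theorem on composition algebras. The higher Cayley algebras are treated at the end.
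\end{quote}

\section{Introduction}

In this paper we derive the quasialgebra structure of the octonions from the fact that left multiplications by orthogonal imaginary units anticommute. The theorem in question, due to Albuquerque and Majid \cite{AM}, says that the standard basis $\{e_x : x\in\Z_2^3\}$ of the octonions multiplies as $e_xe_y=(-1)^{f(x,y)}e_{x+y}$, where
\begin{equation}\label{f}
f(x,y)=\sum_{i\le j}x_iy_j+y_1x_2x_3+x_1y_2x_3+x_1x_2y_3 ,
\end{equation}
and that the octonions are consequently an associative and commutative algebra in the category of representations of a quasi-Hopf algebra. Our proof is essentially one line. Write $e_y=\Gamma^y1$, where $\Gamma^y$ is a monomial in the left multiplications by the three generators. Left multiplication by $e_x$ commutes with each of these up to a known sign, so
\[ e_xe_y=e_x(\Gamma^y1)=\pm\,\Gamma^ye_x=\pm\,\Gamma^y\Gamma^x1 . \]
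The product $\Gamma^y\Gamma^x$ takes place in a Clifford algebra, and its sign together with the sign shown is (\ref{f}).

The proof in \cite{AM} turns Cayley-Dickson doubling into a four-case recursion on cochains, shows that the form of the involution is preserved, and iterates the recursion as a polynomial identity. Basak \cite{Bas} gave an elegant alternative, starting from the exponent $\mathrm{tr}(yx^6)$ on the field $\mathbb{F}_8$. He establishes its properties by trace identities, and recognises the real octonions either from their multiplication table or by Hurwitz's theorem. The argument here needs no recursion on cochains, no table and no classification, and the formula does not have to be known in advance. Its ingredients are classical. The anticommutation relations go back to Hurwitz \cite{Hur}, see also \cite{Eck}. The standard proof that composition algebras are doubles uses them to rearrange products \cite{Jac,Eld}, and it is well known that a `basic triple' of generators determines the multiplication \cite{Bae}. Clifford algebras are described as twisted group algebras in \cite{AM2}, and Clifford-like presentations of the octonions are studied in \cite{MO,DSA}. What we have not seen elsewhere is the use of the line above to obtain the cochain.

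Section~2 fixes notation and recalls how a cochain gives a quasitensor category. Section~3 contains the sign count, for a general algebra, and Section~4 applies it to the octonions and completes the proof of the theorem. The last two sections are not needed for that proof. Section~5 gives the cochains of the higher Cayley algebras, by a condensed form of the recursion in \cite{AM}, and Section~6 deduces Hurwitz's theorem from Section~3.

\section{Preliminaries: Twisting and doubling}

Throughout, $k$ is a field of characteristic not 2, and algebras have a unit $1\ne0$ but need not be associative. We write $G=\Z_2^n$ additively, with standard basis $\eps_1,\dots,\eps_n$. Coordinates are read as the integers $0,1$ when they occur in exponents.

A {\em cochain} is a map $F:G\times G\to k^*$ with $F(0,x)=F(x,0)=1$. The twisted group algebra $k_FG$ has a basis $e_x$, of degree $|e_x|=x$, and product $e_xe_y=F(x,y)e_{x+y}$. Put
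\[ \phi(x,y,z)=\partial F(x,y,z)=\frac{F(x,y)F(x+y,z)}{F(y,z)F(x,y+z)},\qquad
\CR(x,y)=\frac{F(x,y)}{F(y,x)}, \]
so that
\begin{equation}\label{quasi}
(e_xe_y)e_z=\phi(x,y,z)\,e_x(e_ye_z),\qquad e_xe_y=\CR(x,y)\,e_ye_x .
\end{equation}
The categorical meaning of (\ref{quasi}) is a formal consequence of Drinfeld's twisting \cite{Dri}, as explained in \cite{AM}. We include a direct proof.

\begin{lemma}\label{cat}
The $G$-graded vector spaces, with associator and braiding
\[ \Phi((a\otimes b)\otimes c)=\phi(|a|,|b|,|c|)\,a\otimes(b\otimes c),\qquad
\Psi(a\otimes b)=\CR(|a|,|b|)\,b\otimes a, \]
form a quasitensor (braided monoidal) category with $\Psi^2=\id$, in which $k_FG$ is an associative and commutative algebra. This is the category of comodules of the dual quasi-Hopf algebra $(kG,\phi,\CR)$, or equivalently of representations of its dual, the quasi-Hopf algebra of functions on $G$ with associator $\phi$.
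\end{lemma}

\begin{proof}
Give a bracketed tensor product of homogeneous vectors the weight $\prod F(|s|,|t|)$, taken over all its subexpressions $s\otimes t$. Wherever $\Phi$ or $\Psi$ is applied, it multiplies by the old weight divided by the new one. The scalar produced by a composite therefore depends only on its two ends. This gives the pentagon, the hexagons and $\Psi^2=\id$. The unit axiom is $\phi(x,0,y)=1$, and (\ref{quasi}) says that $k_FG$ is associative and commutative in this category.

Finally, comodules of $kG$, with $\Delta x=x\otimes x$, are graded spaces. As $G$ is an Abelian group, the axioms required of $\phi$ and $\CR$ are just the pentagon, unit and hexagon identities. The identity map is an antipode because $x=-x$ and $\phi(x,x,x)=1$.
\end{proof}

Next, fix $\alpha_1,\alpha_2,\ldots\in k^*$. The {\em Cayley algebras} $A_n$ carry a conjugation and a quadratic form $q$. They start from $A_0=k$, with $\bar a=a$ and $q(a)=a^2$, and continue with $A_n=A_{n-1}\oplus vA_{n-1}$, where, writing $v=v_n$ and $\alpha=\alpha_n$,
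\begin{equation}\label{CD}
\begin{gathered}
(a+vb)(c+vd)=(ac+\alpha\, d\bar b)+v(\bar ad+cb),\\
\overline{a+vb}=\bar a-vb,\qquad q(a+vb)=q(a)-\alpha\, q(b).
\end{gathered}
\end{equation}
This is the convention of \cite{AM}. The algebras $A_2$ and $A_3$ are the quaternion and octonion algebras, the usual ones having all $\alpha_j=-1$. The symbol $vb$ agrees with the product of $v$ and $b$, so the standard basis of $A_n$ is
\begin{equation}\label{basis}
e_x=v_n^{x_n}(\cdots(v_2^{x_2}(v_1^{x_1}1))\cdots),\qquad x\in\Z_2^n .
\end{equation}
By (\ref{CD}), this basis is orthogonal for $q$, with $q(v_j)=-\alpha_j$, and $\bar e_x=-e_x$ for $x\neq0$.

\section{Anticommuting left multiplications}

In this section $A$ is any algebra and $L_a$ is left multiplication by $a\in A$. Given elements $v_1,\dots,v_n$ of $A$, we set
\[ \Gamma_j=L_{v_j},\qquad \Gamma^x=\Gamma_n^{x_n}\cdots\Gamma_1^{x_1},\qquad e_x=\Gamma^x1, \]
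in agreement with (\ref{basis}).

\begin{defin}
The elements $v_1,\dots,v_n$ are a {\em Clifford frame} if each $\Gamma_j^2$ is a scalar $\alpha_j\in k^*$, and $L_{e_x}$ anticommutes with $L_{e_y}$ whenever $x,y$ are distinct and nonzero.
\end{defin}

Since $v_j=e_{\eps_j}$, the $\Gamma_j$ of a frame anticommute with each other. Reordering factors then gives the usual Clifford rule
\begin{equation}\label{cliff}
\Gamma^y\Gamma^x=C(x,y)\,\Gamma^{x+y},\qquad
C(x,y)=(-1)^{\sum_{i>j}x_iy_j}\prod_j\alpha_j^{x_jy_j},
\end{equation}
and $\partial C=1$ because composition of operators is associative. Let $c_j(x)=0$ if $x\in\{0,\eps_j\}$, and $c_j(x)=1$ otherwise.

\begin{propos}\label{key}
For a Clifford frame, $e_xe_y=F(x,y)e_{x+y}$, where
\[ F(x,y)=(-1)^{\sum_jc_j(x)y_j}\,C(x,y),\qquad
\partial F(x,y,z)=(-1)^{\sum_j(c_j(x)+c_j(y)+c_j(x+y))z_j}. \]
\end{propos}

\begin{proof}
The operator $L_{e_x}$ is the identity if $x=0$, is $\Gamma_j$ if $x=\eps_j$, and anticommutes with $\Gamma_j$ otherwise. Thus $L_{e_x}\Gamma_j=(-1)^{c_j(x)}\Gamma_jL_{e_x}$, and
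\begin{equation}\label{line}
e_xe_y=L_{e_x}\Gamma^y1=(-1)^{\sum_jc_j(x)y_j}\,\Gamma^yL_{e_x}1=(-1)^{\sum_jc_j(x)y_j}\,\Gamma^y\Gamma^x1 .
\end{equation}
Now apply (\ref{cliff}). The formula for $\partial F$ follows because $\partial C=1$ and the remaining exponent is additive in $y$.
\end{proof}

\section{The octonions}

To apply this we need one classical identity, which we verify from (\ref{CD}).

\begin{lemma}\label{frame}
For $n\le3$ we have $\bar p(pr)=q(p)r$ for all $p,r\in A_n$. Hence $v_1,\dots,v_n$ are a Clifford frame, with $\Gamma_j^2=\alpha_j$.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. For $1\le n\le3$ the algebra $A_{n-1}$ is associative, being $k$, $k[v]/(v^2-\alpha_1)$ or a quaternion algebra. It obeys $\bar aa=a\bar a=q(a)$, by the identity for $n-1$ with $r=1$. For $p=a+vb$ and $r=c+vd$, the two components of $\bar p(pr)$ are therefore
\begin{align*}
\bar a(ac+\alpha d\bar b)-\alpha(\bar ad+cb)\bar b&=(q(a)-\alpha q(b))\,c,\\
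a(\bar ad+cb)-(ac+\alpha d\bar b)b&=(q(a)-\alpha q(b))\,d,
\end{align*}
as required. In particular $L_p^2=-q(p)$ when $\bar p=-p$. Taking $p=v_j$ gives $\Gamma_j^2=\alpha_j$. Taking $p=e_x+e_y$, with $x,y$ distinct and nonzero, gives $L_{e_x}L_{e_y}+L_{e_y}L_{e_x}=0$ by orthogonality.
\end{proof}

We can now prove the theorem of Albuquerque and Majid, for arbitrary parameters $\alpha_j$.

\begin{propos}\label{main}
In its standard basis, the octonion algebra $A_3$ is $k_F\Z_2^3$ with
\[ F(x,y)=(-1)^{f(x,y)}\prod_j(-\alpha_j)^{x_jy_j}, \]
where $f$ is given by (\ref{f}). In particular $F=(-1)^f$ for the usual octonions. Moreover,
\[ \phi(x,y,z)=(-1)^{\det(x,y,z)},\qquad
\CR(x,y)=\begin{cases}-1&\text{if $x,y$ are distinct and nonzero,}\\ \phantom{-}1&\text{otherwise,}\end{cases} \]
and $A_3$ is an associative and commutative algebra in the quasitensor category of $(k\Z_2^3,\phi,\CR)$.
\end{propos}

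\begin{proof}
By Lemma~\ref{frame} we may use Proposition~\ref{key}. We have $c_1(x)=1$ exactly when $x_2$ or $x_3$ is nonzero, so $c_1(x)=x_2+x_3+x_2x_3$ modulo 2, and similarly for $c_2,c_3$. Hence
\[ \sum_jc_j(x)y_j=\sum_{i\ne j}x_iy_j+y_1x_2x_3+x_1y_2x_3+x_1x_2y_3 . \]
On the other hand $C(x,y)=(-1)^{\sum_{i\ge j}x_iy_j}\prod_j(-\alpha_j)^{x_jy_j}$, and the two exponents of $-1$ add up to $f$.

Next, $c_1(x)+c_1(y)+c_1(x+y)=x_2y_3+x_3y_2$ is the cofactor of $z_1$ in $\det(x,y,z)$ modulo 2, and similarly for $c_2,c_3$. This gives $\phi$. Applying $L_{e_x}L_{e_y}=-L_{e_y}L_{e_x}$ to $1$ gives the value $-1$ of $\CR$, and the other values are trivial. The last assertion is Lemma~\ref{cat}.
\end{proof}

Restricting to the first one or two coordinates gives the exponents $x_1y_1$ for the complex numbers and $x_1y_1+(x_1+x_2)y_2$ for the quaternions. Together with (\ref{f}), these are parts (i)--(iii) of \cite[Proposition~4.4]{AM}. (The last term of (\ref{f}) is misprinted as $x_2x_2y_3$ in the 1998 preprint.) The determinant formula for $\phi$ is also known, see for example \cite{MO}, and Basak \cite{Bas} likewise computes the associator from an exponent additive in $y$.

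Note that the only fact about quaternions taken for granted was their associativity. This too follows from the argument: the case $n=2$ of Lemma~\ref{frame} uses only that $A_1$ is associative, and then $c_1=x_2$ and $c_2=x_1$ are additive, so $\partial F=1$.

\section{Higher Cayley algebras}

For $n\ge4$ the generators of $A_n$ are no longer a Clifford frame, as we will see in Section~6. These algebras are still twisted group algebras, and we include the proof so as to cover the whole family considered in \cite{AM}. It is the doubling step of \cite[Proposition~4.1]{AM}, with its four cases read as a single rule. Explicit descriptions of the signs are also given in \cite{Bal,RZ}.

Let $\iota(0)=0$ and $\iota(x)=1$ for $x\ne0$. Put $\rho(x,y)=\iota(x)+\iota(y)+\iota(x+y)$ modulo 2, and $x^{<j}=(x_1,\dots,x_{j-1})$.

\begin{propos}\label{higher}
For every $n$, the algebra $A_n$ in its standard basis is $k_F\Z_2^n$ with
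\[ F(x,y)=\prod_{j=1}^n\alpha_j^{x_jy_j}\,(-1)^{y_j\iota(x^{<j})+x_j\rho(x^{<j},\,y^{<j})},\qquad
\CR=(-1)^\rho . \]
Hence Lemma~\ref{cat} applies to every Cayley algebra.
\end{propos}

\begin{proof}
Conjugation reverses products: by induction, both $\overline{(a+vb)(c+vd)}$ and $(\bar c-vd)(\bar a-vb)$ equal $\bar c\bar a+\alpha b\bar d-v(\bar ad+cb)$. So whenever $e_xe_y$ is a multiple of $e_{x+y}$, conjugating it gives $e_ye_x=(-1)^{\rho(x,y)}e_xe_y$.

Now (\ref{CD}) says that to multiply $v^sa$ by $v^tb$, with $s,t\in\{0,1\}$, one starts from $ab$, conjugates $a$ if $t=1$, exchanges the factors if $s=1$, and prefixes $\alpha^{st}v^{s+t}$, with $s+t$ taken modulo 2. Suppose that the result holds for $A_{n-1}$, and let $a=e_x$, $b=e_y$. These operations multiply $F(x,y)$ by $(-1)^{t\iota(x)}$, $(-1)^{s\rho(x,y)}$ and $\alpha^{st}$ respectively. Together they give the factor $j=n$.
\end{proof}

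For example, take $n=4$ and all $\alpha_j=-1$. On $\Z_2^3$ we have $\iota(x)=1+\prod_i(1+x_i)$ and $\rho(x,y)=f(x,y)+f(y,x)$. Adding the term $j=4$ to (\ref{f}), we find that the 16-onions have exponent
\[ \sum_{i\le j}x_iy_j+\sum x_ix_jy_l+\sum x_ix_jx_ly_m+x_4(x_1y_2y_3+y_1x_2y_3+y_1y_2x_3), \]
where the unlabelled sums run over distinct indices in $\{1,2,3,4\}$, each monomial being taken once. This is part (iv) of \cite[Proposition~4.4]{AM}, whose third sum is misprinted in the preprint with two factors $x$ and two factors $y$.

\section{Composition algebras}

Finally, we return to Section~3 and show that it applies to any {\em composition algebra}, meaning an algebra with a nondegenerate quadratic form $q$ such that $q(pr)=q(p)q(r)$. It is observed in \cite{AM}, using the classification of such algebras \cite{Hur,Jac}, that they are all of the form $k_FG$. Here the classification comes out at the same time.

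\begin{lemma}\label{three}
A Clifford frame has at most three elements.
\end{lemma}

\begin{proof}
Otherwise, let $x=\eps_1+\eps_2$ and $y=\eps_3+\eps_4$. The sign in (\ref{line}) is $+1$ for both $e_xe_y$ and $e_ye_x$, and the invertible operators $\Gamma^x,\Gamma^y$ commute. So $e_xe_y=e_ye_x\neq0$, whereas $e_x$ and $e_y$ must anticommute.
\end{proof}

\begin{propos}
Every composition algebra $A$ has a Clifford frame whose elements $e_x$ form a basis. Hence $A\cong A_n=k_F\Z_2^n$ for some $n\le3$ and some $\alpha_j\in k^*$.
\end{propos}

\begin{proof}
Let $\langle\ ,\ \rangle$ be the symmetric bilinear form with $\langle p,p\rangle=q(p)$, so that $\langle pr,ps\rangle=q(p)\langle r,s\rangle$. If $p\perp1$, replacing $p$ by $p+1$ shows that $L_p$ is skew-adjoint, and then $L_p^2=-q(p)$ by nondegeneracy. So orthogonal elements of $1^\perp$ have anticommuting left multiplications.

Choose $v_1,v_2,\dots$ in turn, with $q(v_j)\ne0$ and with $v_j$ orthogonal to the $e_x$ built from $v_1,\dots,v_{j-1}$, for as long as possible. The $\Gamma_j$ are skew-adjoint and obey (\ref{cliff}) with $\alpha_j=-q(v_j)$, so $\langle e_x,e_y\rangle$ is a multiple of $\langle1,e_{x+y}\rangle$. If $z\neq0$ has its last nonzero coordinate in position $j$, then
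\[ \langle1,e_z\rangle=\langle1,v_je_{z+\eps_j}\rangle=-\langle v_j,e_{z+\eps_j}\rangle=0 . \]
Thus at every stage the $e_x$ are pairwise orthogonal, and so the $v_j$ are a Clifford frame. By Lemma~\ref{three} the process stops at some $n\le3$.

Each $q(e_x)$ is nonzero by multiplicativity, so the $e_x$ are independent and their orthogonal complement is nondegenerate. If it were nonzero it would contain a further $v_j$. Hence the $e_x$ are a basis, and by Proposition~\ref{key} and Lemma~\ref{frame} they multiply as in $A_n$.
\end{proof}

\end{document}
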